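# Forcing chaos in a three-dimensional flow with a knotted periodic orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a continuous flow on $S^3$ has no fixed points and has a periodic orbit that cannot be built from the unknot by cablings and connected sums, for instance a hyperbolic knot. We show that either the flow has positive entropy and exponentially many periodic orbits, or one of its chain recurrence classes has no cross-section. A class of the second kind has dimension at least two and carries a homologically trivial invariant measure. The theorem extends to links in closed oriented $3$-manifolds. It assumes no smoothness, no hyperbolicity and no global section.

The main tool is a pruning theorem for partially defined homeomorphisms of coloured disks.

## 1. Introduction

Sánchez-Gabites [SG] showed that an invariant knot which is contractible and nontrivial in an isolating block is always accompanied by further trajectories that never leave the block. There may be very few of them: in his first example a trefoil of fixed points is accompanied by three. This paper asks when the knot type of a single orbit forces complicated dynamics, as period three does for maps of an interval.

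We call a flow *chaotic* if it has positive topological entropy and there is $c>0$ such that, for all large $T$, it has at least $e^{cT}$ periodic orbits of period at most $T$.

**A)** A special case conveys the idea. A point is *chain recurrent* if it lies on closed pseudo-orbits with arbitrarily small jumps. The components of the set of such points are the *chain classes*. A *graph knot* is a knot obtained from the unknot by cablings and connected sums. Torus knots are graph knots, while hyperbolic knots such as the figure eight are not.

**Theorem.** *Let $\varphi$ be a continuous flow on $S^3$ without fixed points whose chain recurrent set is one-dimensional. If some periodic orbit is not a graph knot, then $\varphi$ is chaotic.*

Both hypotheses on the flow are needed. If fixed points are allowed, every knot is the attracting orbit of a Morse–Smale flow that is gradient-like in the knot exterior. Every knot is also an attracting orbit of a smooth flow without fixed points. Inserting finitely many plugs of Wilson [Wi], one can trap every orbit not attracted to the knot. The resulting flow has finitely many periodic orbits, no other recurrent orbits, and zero entropy. By the theorem, unless the knot is a graph knot, any such removal of the chaos must create a chain class of dimension at least two.

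**B)** The general theorem identifies the obstruction more precisely. A *cross-section* of a compact invariant set $C$ is a compact surface, transverse to the flow, which meets every orbit of $C$ and whose boundary misses $C$. This is a local notion, since the surface need not meet the other orbits of the flow.

A link complement *has a hyperbolic piece* if some piece of its decomposition along spheres and incompressible tori is hyperbolic. Otherwise it is a connected sum of graph manifolds. A knot in $S^3$ is a graph knot exactly when its complement has no hyperbolic piece [Go, So].

**Theorem 1.** *Let $\varphi$ be a continuous flow without fixed points on a closed, connected, oriented $3$-manifold $M$. Let $L$ be a finite, possibly empty, union of periodic orbits such that every $2$-sphere in $M-L$ separates $M$. If $M-L$ has a hyperbolic piece, then at least one of the following holds:*

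*(a) $\varphi$ is chaotic.*

*(b) Some chain class has no cross-section. This class has dimension at least two and carries an invariant probability measure that is homologically trivial in the class.*

Taking $L=\emptyset$, the theorem applies to every flow without fixed points on a closed oriented hyperbolic $3$-manifold. For knots it gives an exact characterization.

**Corollary 2.** *For a knot $K\subseteq S^3$ the following are equivalent:*

1. *$K$ is a graph knot.*
2. *$K$ is a periodic orbit of a flow without fixed points that has only countably many chain recurrent orbits.*
3. *$K$ is a periodic orbit of a non-chaotic flow without fixed points all of whose chain classes have cross-sections.*

In the setting of the first example of [SG] it gives the following.

**Corollary 3.** *Let a continuous flow on $\mathbb R^3$ have no fixed points and be a uniform translation outside a compact set. Suppose that some periodic orbit is not a graph knot. Then the flow on the union of the bounded orbits is chaotic or has a chain class of dimension at least two. In particular there are uncountably many bounded orbits.*

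**C)** Two extreme cases of Theorem 1 are classical. For nonsingular Morse–Smale flows, whose chain classes are finitely many hyperbolic periodic orbits, it follows from the work of Morgan [Mo] and Wada [Wa]. For flows with a global cross-section it is the forcing theorem of Nielsen–Thurston theory [Th2, Boy]. Theorem 1 extends both, and its proof uses the second. For $C^1$-generic flows, chaos also follows from the Morse–Smale case and the weak Palis theorem [GY].

For Reeb flows, links that force entropy were found by Alves and Pirnapasov [AP]. The links that occur in Reeb flows of zero entropy were recently characterized by means of Birkhoff sections [R]. Those results are complementary to ours, because a conservative flow on $S^3$ always satisfies (b).

In general the cross-sections of the chain classes do not fit together, and the return map to each of them is only partially defined. The proof has four steps.

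- We split off finitely many invariant continua, to which Nielsen–Thurston theory applies. What remains has cross-sections made of disks, whose boundaries are coloured according to where orbits enter and leave.
- The return map induces maps between the finite sets of exits of these disks. If exponentially many of their compositions are nonconstant, the flow is chaotic.
- Otherwise a *pruning theorem* changes the flow inside flow boxes until the return map permutes finitely many pieces of each Morse set.
- A branched cover of $M$ then has an amenable open cover of multiplicity three. By a theorem of Gromov [Gr] this is incompatible with a hyperbolic piece.

Several ideas are borrowed. The colouring is a two-dimensional version of the one in [SG]. The second step uses the Lefschetz number as in Conley index methods for detecting chaos [Sz]. The pruning theorem is in the spirit of the Bestvina–Handel algorithm [BH] and of Handel–Miller theory (see [LMT]), and takes its name from [dC]. The decomposition by level tori goes back to Morgan and Franks [Fr]. Alpert [Al] used simplicial volume to force trajectories of gradient flows.

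Section 2 collects background. Sections 3 and 4 introduce coloured disks and prove the pruning theorem. Section 5 produces coloured disks from a flow, and Section 6 contains the $3$-manifold topology. Section 7 proves the results above, and Section 8 discusses their limits.

## 2. Background definitions

### 2.1. Sections

Throughout, $M$ is a closed oriented $3$-manifold and $\varphi$ is a continuous flow on $M$ without fixed points. We write $x\cdot t$ for $\varphi(x,t)$.

A *local section* is a compact surface $\Sigma$ such that the flow embeds $\Sigma\times[-\epsilon,\epsilon]$ for some $\epsilon>0$. This is what "transverse" means for a continuous flow. Every point lies in the interior of a local section. Moreover, if the flow embeds $S\times(-\epsilon,\epsilon)$ onto an open set, then $S$ is a surface [CO].

Let $\Sigma$ be a cross-section of a compact invariant set $\Lambda$. We call $A=\Lambda\cap\Sigma$ the *trace*. Near $A$, the first return map $f$ to $\Sigma$, its inverse and the return time are defined and continuous. The surface $\Sigma$ is also a cross-section of every compact invariant set in a small neighbourhood of $\Lambda$.

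For a continuous map $\theta:C\to\mathbb R/\mathbb Z$ on a compact invariant set, let $\Delta_t\theta(x)$ be the variation of $\theta$ along $x\cdot[0,t]$. An invariant measure $\mu$ is *homologically trivial in $C$* if $\int\Delta_1\theta\,d\mu=0$ for every such $\theta$.

**Lemma 4.** *A compact invariant set $C$ has a cross-section if (i) $\dim C\le 1$, or (ii) no invariant probability measure is homologically trivial in $C$.*

*Proof.* (i) The product of a nondegenerate continuum with an arc has dimension at least two. So $C$ meets each local section in a totally disconnected set, and finitely many disk sections with boundaries off $C$ meet all its orbits. We make them disjoint by adding them one at a time. To add a disk $D$ to a local section $\Sigma$, cover $C\cap D$ by finitely many disjoint subdisks with boundaries off $C$. If these are small enough, each can be moved off $\Sigma$ by flowing it for a short time.

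(ii) This is Schwartzman's argument [Sc]. The invariant probability measures define a compact convex set of homomorphisms $\check H^1(C;\mathbb Z)\to\mathbb R$ that misses $0$. So some $\theta$ has $\int\Delta_1\theta\,d\mu>0$ for every $\mu$, and then $\Delta_T\theta>0$ on $C$ for large $T$.

Extend $\theta$ to a neighbourhood of $C$ and replace it by $\theta+\frac1T\int_0^T\Delta_t\theta\,dt$. The new map has derivative $\Delta_T\theta/T$ along the flow, which is positive near $C$. A compact piece of one of its level sets is a cross-section. ∎

### 2.2. Morse decompositions

Consider a flow or a homeomorphism on a compact metric space. A *Morse decomposition* consists of disjoint compact invariant sets $\Lambda_1,\dots,\Lambda_r$ such that every other orbit has its $\alpha$-limit in some $\Lambda_j$ and its $\omega$-limit in some $\Lambda_k$ with $k<j$. We use the following standard facts [Co].

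**(M1)** There is a continuous function $\ell$ that equals $j$ on $\Lambda_j$ and decreases strictly along all other orbits. We call $\ell^{-1}[j-\frac12,j+\frac12]$ the *slab* of $\Lambda_j$. Its maximal invariant subset is $\Lambda_j$.

**(M2)** Replacing each Morse set by a Morse decomposition of it gives a Morse decomposition.

**(M3)** Given a neighbourhood of each chain class, there is a Morse decomposition each of whose sets lies in one of these neighbourhoods. It is obtained by cutting a complete Lyapunov function at finitely many suitable levels.

**(M4)** Every neighbourhood $U$ of a Morse set contains a neighbourhood $U'$ such that each orbit segment with both ends in $U'$ lies in $U$.

### 2.3. Chaos

A homeomorphism of a compact metric space is *chaotic* if it has positive entropy and, for some $c>0$ and all large $n$, at least $e^{cn}$ periodic points of period at most $n$. This property passes to quotients by finite groups that commute with the map [Bo].

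If the return map on a trace is chaotic, then so is the flow. For flows without fixed points, being chaotic is unaffected by a change of time [Oh].

### 2.4. Simplicial volume

Let $E$ be a compact oriented $3$-manifold whose boundary is empty or consists of tori. Its simplicial volume $\|E\|$ is positive if and only if $E$ has a hyperbolic piece. If $E$ is cut along disjoint tori, compressible or not, into pieces $E_k$, then
$$\|E\|\le\sum_k\|E_k\|.\tag{1}$$
See [Th1, §6.5] and [So], and see [AFW] for geometrization.

An open set is *amenable* if the fundamental group of each of its components has amenable image in that of the ambient manifold. *Gromov's vanishing theorem* [Gr, §3.1] says that a closed oriented $n$-manifold has zero simplicial volume if it has a cover by amenable open sets in which each point lies in at most $n$ sets.

### 2.5. Surfaces

A continuum in the interior of a surface is *cellular* if it has a neighbourhood basis of disks. We need three facts.

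**(S1)** A compact set whose components are all cellular has a basis of neighbourhoods that are finite disjoint unions of closed disks.

**(S2)** Let $K$ be a compact set in the interior of an orientable surface, with finitely many components and finitely generated $\check H^1$. Then $K$ has a compact surface neighbourhood $S$ such that $S-K$ is a finite union of half-open annuli [SG, Appendix]. In particular a continuum with $\check H^1=0$ is cellular or is a whole sphere.

**(S3)** Let a finite group $\Gamma$ act on a finite disjoint union $F$ of oriented disks. Suppose that it preserves orientation and that the stabilizer of each disk acts faithfully on it. By Kerékjártó's theorem [CK], $F$ has a *round model*: an identification of each disk with the unit disk under which $\Gamma$ acts by rotations.

Suppose that two invariant cell decompositions of $F$ are related by an equivariant isomorphism that is the identity on $\partial F$. Then this isomorphism is induced by an equivariant homeomorphism fixing $\partial F$. One defines it on the edges and extends it radially in round models of the $2$-cells. In particular, any invariant finite family of disjoint properly embedded arcs is straight in some round model.

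## 3. Coloured disks

In this section and the next there is no flow. We write $\operatorname{fr}$ for the frontier relative to $F$.

**Definition 5.** A *coloured disk system* consists of:

- a finite disjoint union $F$ of oriented closed disks;
- a splitting $\partial F=F^i\cup F^o$ into compact $1$-manifolds that meet only in their boundary points, whose components are called *entries* and *exits* respectively;
- two sets $P,Q\subseteq F$, each a finite disjoint union of closed disks meeting $\partial F$ in a compact $1$-manifold;
- an orientation-preserving homeomorphism $f:P\to Q$.

We require:

**(D1)** $P\cap F^o=\emptyset$ and $Q\cap F^i=\emptyset$.

**(D2)** $f(\operatorname{fr}P)=Q\cap\partial F$ and $f(P\cap\partial F)=\operatorname{fr}Q$.

The system comes with a finite group $\Gamma$, possibly trivial, which acts as in (S3), preserves the colours and $P$, and commutes with $f$.

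We write $\operatorname{Inv}(f)$ for the set of points all of whose forward and backward iterates are defined. If $h$ is an equivariant homeomorphism of $F$ that fixes $\partial F$ pointwise, then $hf:P\to h(Q)$ is again a coloured disk system. We call it a *modification* of $f$.

### 3.1. Words

Let $F^*$ be the union of the disks that have both an entry and an exit. A *letter* is a component $\alpha$ of $P$ such that both $\alpha$ and $f(\alpha)$ lie in $F^*$. The restriction of $f$ to the letters makes $F^*$ a coloured disk system.

By (D1), neither $\alpha$ nor $f(\alpha)$ is a whole disk of $F$. So by (D2), $\operatorname{fr}\alpha$ is a nonempty union of disjoint properly embedded arcs, the *sides* of $\alpha$. Each side is mapped into an exit.

Let $E(D)$ be the set of exits of a disk $D$, and suppose $\alpha\subseteq D$ and $f(\alpha)\subseteq D'$. Each $x\in E(D)$ is cut off from $\alpha$ by exactly one side. Let $\alpha(x)\in E(D')$ be the exit containing the image of that side. Thus each letter defines a map
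$$\alpha:E(D)\longrightarrow E(D').$$

A *word* is a sequence $w=\alpha_n\cdots\alpha_1$ of letters whose maps can be composed. It is *essential* if the composition is not constant. The system is *slow* if the number of essential words of length $n$ grows subexponentially in $n$.

For example, Smale's horseshoe is a system with one disk, two exits and two letters. One letter fixes the two exits and the other exchanges them, so every word is essential.

**Proposition 6.** *If the system is not slow, then $f$ is chaotic on $\operatorname{Inv}(f)$.*

*Proof.* Form a graph whose vertices are the ordered pairs $(x,y)$ of distinct exits of a common disk. Draw an edge labelled $\alpha$ from $(x,y)$ to $(\alpha(x),\alpha(y))$ whenever the latter is a vertex. Every essential word labels a path.

If each strongly connected component contained at most one cycle, the number of paths would grow polynomially. So some vertex $(x,y)$ is the base of two different closed paths of the same length $m$. Their words $w_0,w_1$ are different, and both fix $x$ and $y$.

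For a disk $D\subseteq F^*$, let $\bar D$ be $D$ with all its exits collapsed to one base point. The reduced homology of $\bar D$ is concentrated in degree one, where it is the group of integer combinations of exits with coefficient sum zero.

A letter $\alpha$ gives a map $\bar D\to\bar D'$, equal to $f$ on $\alpha$ and to the base point elsewhere. It is continuous by (D2), and constant near the base point by (D1). Any two exits $u,v$ are joined by an arc that meets $\alpha$ in at most one subarc. Hence the induced map in homology sends $v-u$ to $\alpha(v)-\alpha(u)$.

Let $w$ be a concatenation of $n$ copies of $w_0$ and $w_1$, and let $D$ be the disk of $x$ and $y$. The corresponding self-map of $\bar D$ has Lefschetz number
$$1-\bigl(\#\{u\in E(D):w(u)=u\}-1\bigr)\le0 .$$
The base point has index $1$, so there is another fixed point. It is a fixed point of $f^{mn}$ whose orbit visits the letters of $w$ in order.

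Different letters are disjoint compact sets. So the $2^n$ points obtained in this way are $(mn,\delta)$-separated for a fixed $\delta>0$. ∎

### 3.2. Cuts

A *cut* of a disk $D\subseteq F^*$ is a partition of $E(D)$ into two nonempty sets of consecutive exits, its *halves*. Consider a properly embedded arc with its ends in the interiors of entries. If the entries differ, the arc *realizes* a cut. Otherwise we call it *trivial*.

Two cuts of the same disk *cross* if each half of one meets both halves of the other. A family of cuts can be realized by disjoint arcs exactly when no two of its members cross. We then call the family *non-crossing*.

Let $c$ be a cut of $D$ and $w$ a word ending in $D$. We say that $c$ *survives* $w$ if both halves of $c$ have nonempty preimage under $w$. We then write $w^{-1}c$ for the preimage partition.

**Lemma 7.** *A non-crossing family $\mathcal C$ can be realized by disjoint arcs $\gamma_c$ with the following properties. For each letter $\alpha$, the set $\alpha\cap f^{-1}(\gamma_c)$ is empty or is a single properly embedded arc that misses the sides of $\alpha$. It is a nontrivial arc if and only if $c$ survives $\alpha$, and then it realizes $\alpha^{-1}c$. If $\mathcal C$ is $\Gamma$-invariant, the family of arcs can be chosen invariant.*

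*Proof.* Choose a round model in which the frontier arcs of all the sets $f(\alpha)$ are straight, so that these sets are convex. Realize $\mathcal C$ by disjoint straight arcs.

The set $\gamma_c\cap f(\alpha)$ is empty or is a segment that joins two frontier arcs and misses $\partial F$. By (D2) the preimage of such a segment is a properly embedded arc that misses the sides.

This arc separates two exits $x,y$ if and only if it separates the sides that cut them off. That happens if and only if $\gamma_c$ separates $\alpha(x)$ from $\alpha(y)$. Finally, if $\gamma_c$ misses $f(\alpha)$, then all the exits $\alpha(x)$ lie on one side of $\gamma_c$. ∎

In particular $w^{-1}c$ is a cut. Since disjoint arcs have disjoint preimages, the cuts $\alpha^{-1}c$ obtained from a non-crossing family again form a non-crossing family.

The next lemma uses the uncrossing argument familiar from the theory of minimum cuts in graphs.

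**Lemma 8.** *Suppose that the system is slow and has at least one cut. Then there is a nonempty, $\Gamma$-invariant, non-crossing family $\mathcal C$ of one of two types:*

*(I) No member of $\mathcal C$ survives any letter.*

*(II) Each $c\in\mathcal C$ survives exactly one letter $\alpha_c$, and $c\mapsto c^-:=\alpha_c^{-1}c$ is a permutation of $\mathcal C$.*

*Proof.* Let $N_n(c)$ be the number of words of length $n$ that $c$ survives. These words are essential, so $N_n(c)$ grows subexponentially. We denote a cut by either of its halves.

If $I$ and $J$ are halves of crossing cuts, then $I\cap J$ and $I\cup J$ are halves of cuts, and
$$N_n(I\cap J)+N_n(I\cup J)\le N_n(I)+N_n(J).\tag{2}$$
To see this, count the contribution of a single word $w$. There is nothing to prove if both $I$ and $J$ survive $w$. If $w^{-1}I$ is empty or everything, then the preimages of $I\cap J$ and $I\cup J$ are $w^{-1}I$ and $w^{-1}J$ in some order. The same holds with $I$ and $J$ exchanged.

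If some cut survives no letter, let $\mathcal U$ be the set of all such cuts. Otherwise $N_n(c)\ge1$ for all $n$ and $c$, and we let $\mathcal U$ be the set of cuts with $N_n(c)=1$ for all $n$.

The set $\mathcal U$ is nonempty in the second case too. Consider the graph with an edge $c\to\alpha^{-1}c$ for each letter $\alpha$ that $c$ survives, and take a strongly connected component that no edge leaves. By subexponential growth it is a single cycle, so its vertices belong to $\mathcal U$.

In both cases (2) shows that if $I,J\in\mathcal U$ cross, then $I\cap J\in\mathcal U$. Take a half that is minimal for inclusion among the halves of members of $\mathcal U$. Its cut crosses no member of $\mathcal U$. Hence
$$\mathcal D=\{d\in\mathcal U: d\text{ crosses no member of }\mathcal U\}$$
is nonempty and $\Gamma$-invariant. In the first case $\mathcal C=\mathcal D$ is of type (I).

In the second case, pulling back by the unique letter that a cut survives defines a map $T:\mathcal U\to\mathcal U$. It sends non-crossing pairs to non-crossing pairs. Put $\mathcal C=\bigcup_{k\ge n}T^k\mathcal D$, with $n$ so large that all these cuts are periodic under $T$.

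A periodic cut lies in the image of every power of $T$. So any two members of $\mathcal C$ can be written as $T^kd$ and $T^ke$, with $d\in\mathcal D$ and $e\in\mathcal U$. They therefore do not cross, and $\mathcal C$ is of type (II). ∎

## 4. A pruning theorem

Call a compact invariant subset of a coloured disk system *cyclic* if it is a finite disjoint union of compact pieces, each contained in a single component of $P$, which are permuted both by the map and by $\Gamma$. Nothing is required of the dynamics within the pieces.

**Theorem 9.** *A slow coloured disk system has a modification $hf$ such that $\operatorname{Inv}(hf)$ has a Morse decomposition into cyclic sets.*

*Proof.* We argue by induction on
$$\kappa=\sum_{D\subseteq F^*}\bigl(\#E(D)-1\bigr).$$

*Step 1. Disks of one colour.* Let $F^-$ be the union of the disks without exits, and $F^+$ the union of the disks without entries.

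A component of $Q$ inside $F^-$ misses $\partial F$. By (D2) its preimage is a whole disk, and by (D1) that disk has no exits. Hence $f^{-1}(F^-)\subseteq F^-$, and each disk that sends a point into $F^-$ is mapped entirely into one disk. The maximal invariant subset of $F^-$ is mapped onto itself, so its intersections with the disks are permuted. It is therefore cyclic.

Symmetrically, $f(P\cap F^+)\subseteq F^+$, and the maximal invariant subset of $F^+$ is cyclic. Orbits can only move in the direction $F^-\to F^*\to F^+$. So the maximal invariant subsets of these three sets form a Morse decomposition.

All of this applies to any modification as well. By (M2) we may assume that $F=F^*$.

*Step 2. Caps and strips.* If $\kappa=0$, let $\mathcal C=\emptyset$. Otherwise take $\mathcal C$ from Lemma 8. Take invariant arcs $\gamma_c$ from Lemma 7. Choose a round model in which the sides of all letters and all components of the sets $f^{-1}(\gamma_c)$ are straight. In this model the letters are convex.

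The *cap* of an entry is its convex hull. Let $B$ be the union of the caps. Every trivial component of $f^{-1}(\gamma_c)$ lies in the interior of $B$ relative to $F$.

We next realize $\mathcal C$ by a second invariant family of disjoint arcs $\sigma_c$, straight in this model. For type (I), take any such family. For type (II), set
$$\sigma_{c^-}=\alpha_c\cap f^{-1}(\gamma_c).$$
The *strip* $R_c$ is the closure of the part of the $\epsilon$-neighbourhood of $\sigma_c$ that lies outside $B$. We take $\epsilon$ so small that the strips are disjoint rectangles, and such that none of their corners lies on a side of a letter. Let $R$ be the union of the strips.

*Step 3. The first modification.* By (D1), each entry cobounds a thin half-disk that misses $Q$. Choose these half-disks equivariantly, so that each $\gamma_c$ meets them only in two end segments, and let $B^0$ be their union. Let $R^0_c$ be a thin rectangle around the rest of $\gamma_c$, also chosen equivariantly.

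The configurations $(B^0,\{R_c^0\})$ and $(B,\{R_c\})$ have the same combinatorial type, because it is determined by the non-crossing family $\mathcal C$. By (S3) there is an equivariant homeomorphism $h_1$ that fixes $\partial F$ and satisfies
$$h_1(B^0)=B,\qquad h_1(R_c^0)=R_c .$$
Put $f_1=h_1f$. Then
$$f_1(P)\cap B=\emptyset.\tag{3}$$

The set $f_1^{-1}(R_c)=f^{-1}(R^0_c)$ lies as close as we wish to $f^{-1}(\gamma_c)$. So if the $R_c^0$ are thin enough,
$$f_1^{-1}(R_c)\subseteq\operatorname{int}(B\cup R),\qquad
f_1^{-1}(R_c)-B\subseteq\begin{cases}\emptyset&\text{for type (I)},\\ \alpha_c\cap R_{c^-}&\text{for type (II)}.\end{cases}\tag{4}$$

If $\kappa=0$, each disk has a single entry, so $P\subseteq B$. Then $\operatorname{Inv}(f_1)=\emptyset$ by (3). This starts the induction, and we assume from now on that $\kappa>0$.

*Step 4. A smaller system.* Let $F'$ be the closure of $F-(B\cup R)$. Its components are convex disks. Give it the exits of $F$, and let the rest of its boundary consist of entries. By (3) and (4),
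$$f_1(P\cap F')\subseteq F-(B\cup R)\subseteq F'.\tag{5}$$

The components of $P'=P\cap F'$ are the nonempty convex sets $\alpha\cap D'$, where $D'$ is a disk of $F'$. They are disks by the choice of $\epsilon$. Condition (D1) for $f_1|P'$ follows from (5). The frontier of $P'$ in $F'$ is $F'\cap\operatorname{fr}P$, and this is exactly the part of $P'$ that is mapped into $\partial F'$. This gives (D2). So $f_1|P'$ is a coloured disk system on $F'$.

Consider a letter $\alpha\cap D'$ of the new system and an exit $x$ of $D'$. A straight segment from $x$ to a point of $\alpha\cap D'$ stays in $D'$, and it enters $\alpha$ through the side that cuts off $x$. Since $h_1$ fixes the exits, the map of the new letter is the restriction of $\alpha$ to $E(D')$.

A word of the new system is determined by its initial disk and the corresponding word of the old system. If the new word is essential, so is the old one. Hence the new system is slow.

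The same exits are now distributed among strictly more disks, so $\kappa$ has decreased. By induction there is a modification $h'f_1|P'$ that satisfies the theorem.

*Step 5. Conclusion.* Extend $h'$ by the identity, and set $h=h'h_1$ and $g=hf$. Properties (3)–(5) also hold for $g$. By (3), $\operatorname{Inv}(g)$ misses $B$. By (5), the set $U=\operatorname{Inv}(g)-R$ is open in $\operatorname{Inv}(g)$ and satisfies $g(\overline U)\subseteq U$.

Thus $\operatorname{Inv}(g)$ has a Morse decomposition into two sets. One is the attractor $\operatorname{Inv}(g|P')$, which has a Morse decomposition into cyclic sets. The other is its dual repeller $C$, which lies in $R$.

For type (I), $C$ is empty by (4). For type (II), (4) gives
$$g^{-1}(C\cap R_c)\subseteq C\cap\alpha_c\cap R_{c^-}.$$
Since $g(C)=C$ and $c\mapsto c^-$ is a permutation, the sets $C\cap R_c$ are permuted by $g$, and each lies in one letter. They are also permuted by $\Gamma$. So $C$ is cyclic, and (M2) finishes the proof. ∎

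## 5. Isolating blocks in a cross-section

In this section $\Lambda$ is a Morse set of $\varphi$ with cross-section $\Sigma$, trace $A$ and return map $f$. After shrinking $\Sigma$ we assume that it lies in the interior of the slab of $\Lambda$. Then every point of $\Sigma$ with a complete $f$-orbit belongs to $A$.

**Proposition 10.** *Every neighbourhood of $A$ in $\Sigma$ contains a compact surface $F$, with $A\subseteq\operatorname{int}F$, that has the following property.*

**(B)** *An orbit segment with both ends in $F$ meets $\Sigma$, apart from its ends, only in $\operatorname{int}F$.*

*If all components of $A$ are cellular, then $F$ can be chosen to be a union of disks, coloured so that $f:F\cap f^{-1}(F)\to F\cap f(F)$ is a coloured disk system.*

*Proof.* Inside the given neighbourhood, choose a compact surface neighbourhood $D$ of $A$ on which $f$ and $f^{-1}$ are defined and continuous. Choose compact surface neighbourhoods $D_0,D_1,\ldots\subseteq D$ of $A$ with $D_k\subseteq\operatorname{int}D_{k+1}$.

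In the cellular case, take the $D_k$ to be unions of disks, by (S1). In that case we also first remove small disks from $\Sigma-A$ so that $\Sigma$ has no closed component. Then a Jordan curve bounds at most one disk in $\Sigma$.

By (M4), $A$ has a neighbourhood $O$ in $\Sigma$ such that orbit segments with both ends in $O$ meet $\Sigma$ only in $D_0$. By compactness there is $n$ such that $z\in O$ whenever $f^k(z)\in D$ for all $|k|\le n$. Define
$$\Omega=\{z: f^k(z)\in\operatorname{int}D_{|k|+1}\text{ for }|k|\le n\},\qquad
\Omega_0=\{z: f^k(z)\in D_{|k|}\text{ for }|k|\le n\}.$$
Then $\Omega$ is open, $\Omega_0$ is compact, and $A\subseteq\Omega_0\subseteq\Omega\subseteq O$.

*Claim. An orbit segment with both ends in $\Omega$ meets $\Sigma$, apart from its ends, only in $\Omega_0$.*

Let $y$ be an intermediate intersection, and let $z=f^a(y)$, with $a\ge1$, be the final end. For $0\le k\le a$ we have $f^k(y)\in D_0$. For $a<k\le n$ we have
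$$f^k(y)=f^{k-a}(z)\in D_{k-a+1}\subseteq D_k.$$
Negative $k$ are treated in the same way. This proves the claim.

So (B) holds for any compact surface $F\subseteq\Omega$ with $\Omega_0\subseteq\operatorname{int}F$.

Now assume that the components of $A$ are cellular. A Jordan curve $\gamma\subseteq\Omega$ bounds a disk $\Delta\subseteq\operatorname{int}D_1$. By induction on $|k|\le n$, the set $f^k(\Delta)$ is the disk bounded by $f^k(\gamma)$, and so lies in $\operatorname{int}D_{|k|+1}$. Hence $\Delta\subseteq\Omega$. Adding to $F$ the disks bounded by its boundary curves, we make it a union of disks.

Let $F_1\subseteq\Omega$ be a compact neighbourhood of $F$, and put
$$I=F_1\cap f^{-1}(F_1),\qquad J=F_1\cap f(F_1).$$
By the claim, $I\cap J\subseteq\Omega_0$. So $I$ and $J$ meet $\partial F$ in disjoint compact sets, and we can colour $\partial F$ so that $F^o\cap I=\emptyset$ and $F^i\cap J=\emptyset$.

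Move the exits slightly, keeping a neighbourhood of $F^i$ fixed, so that they cross the compact $1$-manifold $f(F^i)$ transversally in finitely many points. These are then the only intersections of $\partial F$ with $f(\partial F)$. So $Q=F\cap f(F)$ is a compact surface.

A Jordan curve in $Q$ bounds the same disk in $F$ and in $f(F)$, so the components of $Q$ are disks. Put $P=f^{-1}(Q)$. Then (D1) follows from the choice of colours and (D2) from transversality. ∎

**Proposition 11.** *All but finitely many components of $A$ are cellular, and every component has finitely generated $\check H^1$.*

*Proof.* Take $F$ with property (B), and discard its components that miss $A$. We show that every component $U$ of $F-A$ meets $\partial F$.

Suppose that $U$ does not. Then $U$ is open in $\Sigma$, and its frontier is a nonempty subset of $A$. After reversing time if necessary, some point of $U$ leaves $F$ under forward iteration. Let
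$$V_n=\{z\in F-A: f^{-1}(z),\dots,f^{-n}(z)\in F\text{ and }f^{-n}(z)\in U\}.$$
This set is closed in $F-A$. It is open in $F-A$ by (B), and nonempty because $U$ accumulates on $A$. So it is a union of components of $F-A$.

If $V_n$ misses $\partial F$, then $f^{-n}(V_n)$ is open and closed in $U$, hence equal to $U$. This is impossible for large $n$. So for large $n$ the set $V_n$ contains one of the finitely many components of $F-A$ that meet $\partial F$.

It follows that $V_n\cap V_{n+m}\ne\emptyset$ for some $n$ and some $m\ge1$. Then $V_m$ meets $U$, and therefore contains it. Thus $f^{-m}$ maps $U$ onto an open subset of $U$ whose frontier lies in $A$. This forces $f^{-m}(U)=U$, so no point of $U$ ever leaves $F$. That is a contradiction.

By duality, $\check H^2(F,A)\cong H_0(F-A,\partial F)=0$. So $H^1(F)\to\check H^1(A)$ is onto.

Any finitely many components of $A$ have arbitrarily small disjoint neighbourhoods in $A$ that are open and closed. By continuity of Čech cohomology, $\check H^1(A)$ maps onto the direct sum of their groups $\check H^1$. These groups are torsion-free and the sum of their ranks is at most the rank of $H^1(F)$. So they are finitely generated, and only finitely many are nonzero. Now apply (S2). ∎

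**Lemma 12.** *Let $F$ be a coloured disk system given by Proposition 10, and let $hf$ be a modification. There is a flow $\psi$ without fixed points, equal to $\varphi$ outside a compact subset of the interior of the slab, whose maximal invariant set in the slab is the suspension of $\operatorname{Inv}(hf)$.*

*Suppose moreover that $L$ is a finite union of periodic orbits, that each disk contains at most one point of $L$, and that $h$ fixes these points. Then $L$ can be kept invariant.*

*Proof.* By Alexander's trick there is an isotopy $h_s$, $-\epsilon\le s\le0$, from the identity to $h$ that fixes $\partial F$. In the second situation we centre it at the points of $L$, so that it fixes them too. In a thin flow box $F\cdot[-\epsilon,0]$, replace the orbits by the curves $s\mapsto h_s(z)\cdot s$. This defines $\psi$.

A half-orbit of $\psi$ that stays in the slab and avoids $F$ is eventually a half-orbit of $\varphi$. It then converges to $\Lambda$, and so it does meet $F$. Hence every orbit of $\psi$ that stays in the slab meets $F$ at arbitrarily large positive and negative times.

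If $z$ and $z'$ are consecutive visits to $F$, then $h^{-1}(z')$ is the first return of $z$ to $F$ under $\varphi$. By (B) this point is $f(z)$. Conversely, the orbit segments from $z\in P$ to $hf(z)$ stay in the slab. ∎

## 6. Identifying graph manifolds

Let $M$ be connected and let $L$ be a finite union of periodic orbits. A finite regular cover of $M-L$ completes to a branched cover $p:\hat M\to M$, where $\hat M$ is a closed oriented $3$-manifold. Over a flow box around a point of $L$, each component of the cover is the product of an interval with a cyclic branched cover of a disk. So the flow lifts to a continuous flow on $\hat M$.

**Lemma 13.** *If $M-L$ has a hyperbolic piece, then some such cover has $\|\hat M\|>0$.*

*Proof.* We use a theorem of Fujiwara and Manning [FM, Theorem 1.5]. Let $H$ be an oriented hyperbolic $3$-manifold of finite volume, truncated along disjoint horospherical tori. If every closed geodesic of these tori is longer than $2\pi$, then the pseudomanifold obtained by collapsing each torus to a point has positive simplicial volume. For closed $H$ this is the positivity of $\|H\|$.

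Let $H$ be a hyperbolic piece, truncated in this way. After removing an open ball it embeds $\pi_1$-injectively in $M-L$. Up to conjugacy, only finitely many nontrivial peripheral elements have length at most $2\pi$.

The group $\pi_1(M-L)$ is residually finite [AFW], so it has a normal subgroup of finite index containing none of these elements. Let $\hat M$ be the corresponding branched cover.

Then $\hat M$ contains a submanifold $H'_0$ obtained by removing finitely many balls from a finite cover $H'$ of $H$. The theorem applies to $H'$. Let $X$ be the resulting pseudomanifold.

The natural map $H'_0\to X$ is null-homotopic on each boundary component, through homotopies that avoid a fixed interior point of $H'_0$. So it extends to a map $\hat M\to X$ of degree one. Hence $\|\hat M\|\ge\|X\|>0$. ∎

**Lemma 14.** *Suppose that a coloured disk system $g:P\to Q$ is the first return map of a flow to a local section $F$. Then the suspension of a cyclic set has an amenable open neighbourhood.*

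*Proof.* We may treat each cycle of pieces separately. So let the pieces be $C_k$, for $k\in\mathbb Z/m$, with $g(C_k)=C_{k+1}$. Let $P_k$ and $D_k$ be the components of $P$ and $F$ that contain $C_k$.

Take disjoint copies of the disks $D_k$ and of the cylinders $P_k\times[0,1]$. Glue $(z,0)$ to $z\in D_k$ and $(z,1)$ to $g(z)\in D_{k+1}$. The resulting space $X$ is homotopy equivalent to a circle, and the flow defines a map from $X$ to the manifold.

This map is injective on the compact set $\bigcup_k C_k\times[0,1]$, and it is a local homeomorphism near that set. So it embeds a neighbourhood of that set onto an open neighbourhood of the suspension. The inclusion of this neighbourhood factors through $X$. ∎

**Proposition 15.** *Let $\psi$ be a flow without fixed points on $M$, and let $L$ be a finite union of periodic orbits such that every sphere in $M-L$ separates $M$. Let $p:\hat M\to M$ be a cover branched over $L$. Suppose that $\psi$ has a Morse decomposition $\Lambda_1,\dots,\Lambda_r$ such that each $p^{-1}(\Lambda_j)$ has an amenable open neighbourhood. Then $\|\hat M\|=0$.*

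*Proof.* Take $\ell$ as in (M1). The levels $S_j=\ell^{-1}(j+\frac12)$ are closed orientable surfaces transverse to the flow, and they miss $L$. We claim that all their components are tori.

By the Lefschetz theorem, a compact positively invariant submanifold without fixed points has Euler characteristic zero. A spherical component of $S_j$ would separate $M$. One side would be positively invariant with Euler characteristic $1$, which is impossible. Also
$$\chi(S_j)=2\chi\bigl(\{\ell\le j+\tfrac12\}\bigr)=0 .$$
This proves the claim.

Let $W_j$ be the set of points with $j-\frac12<\ell<j+\frac32$ whose orbit meets $S_j$. It is open, it misses $L$, and it deformation retracts onto $S_j$ along the flow. So $p^{-1}(W_j)$ is amenable. Let $V_j$ be an amenable open neighbourhood of $p^{-1}(\Lambda_j)$ that lies over the interior of the slab of $\Lambda_j$.

A point of that slab lies in $\Lambda_j$, or else its orbit leaves the slab through $S_{j-1}$ or $S_j$. So the sets $V_j$ and $p^{-1}(W_j)$ cover $\hat M$.

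A point over the interior of the slab of $\Lambda_j$ can only lie in $V_j$, $p^{-1}(W_{j-1})$ and $p^{-1}(W_j)$. A point over $S_j$ lies only in $p^{-1}(W_j)$. Gromov's vanishing theorem gives $\|\hat M\|=0$. ∎

## 7. Proving the existence of chaos from the presence of knotted orbits

We begin with the case in which the traces have only cellular components, and then reduce Theorem 1 to it.

### 7.1. Cellular traces

**Theorem 16.** *Let $M$, $\varphi$ and $L$ satisfy the hypotheses of Theorem 1. Suppose that $\varphi$ has a Morse decomposition whose sets have cross-sections. Suppose also that every component of every trace is cellular and contains at most one point of $L$. Then $\varphi$ is chaotic.*

*Proof.* By Lemma 13 there is a branched cover $p:\hat M\to M$, with group $G$, such that $\|\hat M\|>0$. For each Morse set, Proposition 10 gives a coloured disk system $(F,f)$. By (S1) we can choose it so that each disk contains at most one point of $L$. It lifts to a system $(\hat F,\hat f)$ in $\hat M$.

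The cover $p$ may be unbranched over some components of $L$. To keep track of these we use an auxiliary double cover of $F$. Over a disk that meets $L$, take the double cover branched at that point. Over any other disk, take two copies.

A component $\alpha$ of $P$ meets $L$ if and only if $f(\alpha)$ does. So $f$ lifts to the double cover, component by component, and the lift commutes with the involution.

Let $\tilde F$ be the completion of the fibre product of the two covers over $F-L$, and let $\tilde f$ be the induced map. This is a coloured disk system with group $\Gamma=G\times\mathbb Z/2$. The points with nontrivial stabilizer are exactly those over $L$.

If one of the systems $(\tilde F,\tilde f)$ is not slow, then $\varphi$ is chaotic by Proposition 6 and §2.3. Suppose instead that all of them are slow.

Theorem 9 gives modifications $\tilde h\tilde f$. Each $\tilde h$ is equivariant and preserves every disk, so it fixes the points over $L$. It therefore descends to homeomorphisms $\hat h$ of $\hat F$ and $h$ of $F$, and $h$ fixes $L\cap F$.

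Apply Lemma 12 in every slab. We obtain a flow $\psi$ for which $L$ is invariant. Its lift to $\hat M$ has return maps $\hat h\hat f$.

The maximal invariant sets of the slabs form a Morse decomposition for $\psi$. The decompositions given by Theorem 9 are $\Gamma$-invariant, so they descend and refine it. The preimage in $\hat M$ of each resulting Morse set is the suspension of the quotient of a cyclic set by $\mathbb Z/2$. This quotient is again cyclic, because $\Gamma$ permutes the pieces.

Lemma 14 and Proposition 15 now give $\|\hat M\|=0$, a contradiction. ∎

### 7.2. General traces

The remaining components of the traces are handled by Nielsen–Thurston theory.

**Lemma 17.** *Let $g$ be an orientation-preserving homeomorphism of a closed oriented surface $S$. Let $K$ be a compact invariant set whose complement is a finite disjoint union of open disks. Let $Z$ be a finite invariant set with exactly one point in each of these disks. If the mapping torus of $g$ on $S-Z$ has a hyperbolic piece, then $g|K$ is chaotic.*

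*Proof.* We may assume that the mapping torus of $g$ is connected. By Lemma 13 it has a cover, branched over the suspension of $Z$, with positive simplicial volume. This cover is the mapping torus of a lift $\hat g$ of $g$ to a branched cover $\hat S$ of $S$. The complement of the preimage $\hat K$ of $K$ is again a finite disjoint union of open disks.

Choose $m$ so that $\hat g^m$ preserves each of these disks and each component of $\hat S$. Since the simplicial volume is positive, the components have genus at least two, and the Thurston normal form of $\hat g^m$ has a pseudo-Anosov piece [Th2].

Each interior fixed point of an iterate of that piece forms an essential Nielsen class by itself [JG]. After replacing $m$ by a multiple, $\hat g^{mn}$ therefore has at least $e^{cn}$ nonempty fixed point classes, for some $c>0$ and all large $n$.

Fixed points in the same invariant open disk are Nielsen equivalent. So all but a bounded number of these classes meet $\hat K$.

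There is $\delta>0$, independent of $n$, such that two fixed points of $\hat g^{mn}$ whose first $mn$ iterates stay $\delta$-close are Nielsen equivalent. So points in different classes are $(mn,\delta)$-separated. Thus $\hat g|\hat K$ is chaotic, and so is $g|K$. ∎

*Proof of Theorem 1.* The second sentence of (b) is Lemma 4. Assume that every chain class has a cross-section. We must show that $\varphi$ is chaotic.

By (M3) there is a Morse decomposition whose sets $\Lambda_j$ have cross-sections $\Sigma_j$. We take each $\Sigma_j$ inside the interior of its slab. Let $K$ be the union of those components of the traces that meet $L$ or are not cellular. By Proposition 11 there are finitely many of them, and the return map $f$ permutes them.

Let $\mathcal K=K\cdot\mathbb R$. This is a compact invariant set containing $L$. After a change of time, we may assume that the return time equals $1$ near $K$.

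*Step 1. A neighbourhood of $\mathcal K$.* By Proposition 11 and (S2), $K$ has a compact surface neighbourhood $S$ such that $S-K$ is a finite union of half-open annuli. Adding a centre to each annulus gives a finite union $\Delta$ of closed disks.

The map $f$ induces a germ of homeomorphism at the centres. By the Schoenflies theorem this germ extends to a homeomorphism of $\Delta$. Together with $f|K$, the extension defines a homeomorphism $g$ of $S$ that equals $f$ near $K$.

The mapping torus $Y_g$ of $g$ contains a copy of $\mathcal K$. The flow identifies a neighbourhood of this copy with a neighbourhood of $\mathcal K$ in $M$.

The mapping torus of $\Delta$ is a union of solid tori, whose cores form the suspension $L^*$ of the centres. Removing $L^*$ from these solid tori gives $Y_g-\mathcal K$. So $Y_g-\mathcal K$ is a union of collars $T^2\times[0,\infty)$.

Shrinking $Y_g$ along these collars, we obtain a compact neighbourhood $Y\subseteq M$ of $\mathcal K$, bounded by tori, with $(Y,\mathcal K)\cong(Y_g,\mathcal K)$. In particular $M-Y\cong M-\mathcal K$. By (1), at least one of $\operatorname{int}Y-L$ and $M-\mathcal K$ has a hyperbolic piece.

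*Step 2. A hyperbolic piece in $\operatorname{int}Y-L$.* Collapse each boundary circle of $S$ to a point. Let $Z$ consist of these points and $L\cap K$. Then $\operatorname{int}Y-L$ is the mapping torus of $g$ on the complement of $Z$. By Lemma 17 the map $f|K$ is chaotic, and hence so is $\varphi$.

*Step 3. A hyperbolic piece in $M-\mathcal K$.* Using the solid tori of Step 1, close up the ends of $M-\mathcal K$ by adding $L^*$. This gives a closed oriented manifold $M^*$ with a continuous flow $\varphi^*$ without fixed points. The link $L^*$ consists of periodic orbits, and $\varphi^*=\varphi$ on $M^*-L^*=M-\mathcal K$.

A sphere in $M^*-L^*$ lies in $M-L$, so it separates $M$. Each end of $M-\mathcal K$ lies on one side of it. Hence the sphere separates its component of $M^*$.

Let $\Lambda_j^*$ be the union of $\Lambda_j-\mathcal K$ and the circles added at the ends around $\Lambda_j\cap\mathcal K$. These sets form a Morse decomposition of $\varphi^*$. Adding the centres to $\Sigma_j-K$ gives a cross-section of $\Lambda^*_j$.

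The set $K$ is a finite union of components of the old traces, so it has arbitrarily small neighbourhoods whose frontiers miss those traces. Therefore each centre is a component of a new trace. The other components of the new traces are cellular and miss $L^*$.

Theorem 16 now applies to the component of $M^*$ that contains the hyperbolic piece. So $\varphi^*$ is chaotic. All but finitely many of its periodic orbits are orbits of $\varphi$. An ergodic measure of positive entropy for $\varphi^*$ gives no mass to $L^*$, so it is also a measure of positive entropy for $\varphi$. By the variational principle, $\varphi$ is chaotic. ∎

The theorem in part A of the Introduction follows at once.

*Proof of Corollary 2.* (1)⇒(2). Wada's operations [Wa] start from the Hopf link and include cabling and connected sum of attracting or repelling orbits. So every graph knot is a periodic orbit of a nonsingular Morse–Smale flow, which has finitely many chain recurrent orbits.

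(2)⇒(3). The chain recurrent set is a countable union of compact arcs, so it is one-dimensional and Lemma 4 applies. Every ergodic measure is carried by a single orbit, which must be periodic. So the entropy is zero.

(3)⇒(1). This is Theorem 1. ∎

*Proof of Corollary 3.* Take the Morse–Smale flow on $S^3$ whose periodic orbits are an attractor and a repeller forming a Hopf link. Choose a flow box that every orbit crosses at most once. Replace the flow in it by a rescaled copy of the given flow on a large box in $\mathbb R^3$.

The chain classes of the new flow are the two Hopf orbits and the chain classes of the union of the bounded orbits. Now apply Theorem 1. Either alternative yields uncountably many bounded orbits, by the argument for (2)⇒(3) above. ∎

## 8. Concluding remarks

Wilson's plugs show that alternative (b) cannot be removed from Theorem 1. A plug contains two periodic orbits that run in opposite directions and are joined by an invariant annulus. When they belong to a single chain class, a suitable average of their invariant measures is homologically trivial in it. The theorem says that, in the absence of fixed points, a knot or link with a hyperbolic piece can avoid chaos only if some chain class carries a cancellation of this kind.

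The theorem gives no information when such a class is present. This includes every volume-preserving flow on $S^3$. It would be interesting to know whether a periodic orbit that is not a graph knot forces chaos in every volume-contracting flow without fixed points that enters a solid torus. We have not proved this.
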